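\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\om{\omega}
\def\z{\tilde z}
\def\w{\tilde w}

\title[Upper bounds via inscribed balls]
{Upper bounds for the Kobayashi and quasi-hyperbolic distances via inscribed balls}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{32F45, 51M10}

\keywords{Kobayashi distance, quasi-hyperbolic distance, Dini-smooth boundary point}

\begin{document}

\begin{abstract}
The Nikolov--Andreev estimate for the Kobayashi and quasi-hyperbolic distances
at a Dini-smooth boundary point is given a short proof, which uses only
comparison with balls and lowers the constant from $1+\sqrt2/2$ to the optimal
value $1.$
\end{abstract}

\maketitle

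\section{Introduction and results}

For a domain $D\subset\C^n,$ the Kobayashi (pseudo)distance $k_D(z,w)$ equals
the infimum of the lengths of the curves in $D$ from $z$ to $w,$ measured in
the Kobayashi (pseudo)metric
$$\kappa_D(x;X)=\inf\{|\alpha|:\varphi\in\mathcal O(\D,D),\
\varphi(0)=x,\ \alpha\varphi'(0)=X\};$$
here $\D$ denotes the unit disc (cf. \cite{JP}). For a domain
$D\subsetneq\R^n,$ the same construction applied to $|X|/d_D(x),$ where
$d_D=\operatorname{dist}(\cdot,\partial D),$ gives the quasi-hyperbolic
distance $h_D.$ We identify $\C^n$ with $\R^{2n},$ and write $x\cdot y$ for the
real scalar product and $B(x,r)$ for an open Euclidean ball.

Suppose that $a\in\partial D$ has an open neighborhood $V$ with
$D\cap V=\{g>0\},$ where $g\in\mathcal C^1(V)$ and $\nabla g\neq0.$ Let
$n_p=\nabla g(p)/|\nabla g(p)|$ be the inner unit normal at
$p\in\partial D\cap V,$ and put
$$\om(t)=\sup\{|n_p-n_q|:p,q\in\partial D\cap V,\ |p-q|<t\}.$$
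The point $a$ is called Dini-smooth if $\int_0^1\om(t)\,dt/t<+\infty$ for some
such $V.$

Forstneri\v c and Rosay \cite[Proposition 2.5]{FR} estimated $k_D$ from above,
up to an additive constant, near $\mathcal C^{1+\eps}$-smooth points. Nikolov
and Andreev strengthened their result in terms of the function
$$v^c_D(z,w)=2\log\left(1+\frac{c|z-w|}{\sqrt{d_D(z)d_D(w)}}\right).$$
To treat both distances at once, let $\rho_D=2k_D$ in the complex case and
$\rho_D=h_D$ in the real case.

\begin{theorem}\label{NA}\cite[Theorem 7]{NA} If $a\in\partial D$ is
Dini-smooth and $c>1+\sqrt2/2,$ then $\rho_D(z,w)\le v^c_D(z,w)$ for all
$z,w\in D$ close enough to $a.$
\end{theorem}

The proof in \cite{NA} fits one Dini-smooth planar domain into all the normal
slices of $D,$ and applies the Kellogg--Warschawski theorem to its Riemann map.
It also needs a boundary estimate for $\kappa_D,$ an optimization in three
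variables and, for $h_D,$ a convex choice of the planar domain.

Using flattening maps and properties of quasi-hyperbolic geodesics, Nikolov and
Thomas lowered the constant at the cost of more regularity.

\begin{proposition}\label{NT}\cite[Corollary 8 and Section 4]{NT1} Any $c>1$ is
admissible in Theorem \ref{NA} if $a$ is $\mathcal C^{1,1}$-smooth, or if $D$
is planar and $\int_0^1\om(t)|\log t|\,dt/t<+\infty.$
\end{proposition}

For $k_D$ on planar domains, sharp asymptotics are also known at Dini-smooth
points \cite[Propositions 6 and 7]{NTA}.

The aim of this note is an elementary proof of Theorem \ref{NA} which needs
none of the tools listed above. It gives the following statement, containing
Proposition \ref{NT} as well.

\begin{theorem}\label{main} If $D$ is a domain in $\C^n$ or in $\R^n,$
$a\in\partial D$ is Dini-smooth and $c>1,$ then $a$ has a neighborhood $U$ such
that
$$\rho_D(z,w)\le v^c_D(z,w),\quad z,w\in D\cap U.$$
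\end{theorem}

The number $1$ cannot be decreased.

\begin{example} Let $D$ be the unit ball, $|a|=1,$ $z=(1-\tau)a$ and
$w=(1-t)a,$ where $0<\tau<t<1.$ Then
$$h_D(z,w)=\log\frac t\tau,\qquad
2k_D(z,w)=\log\frac t\tau+\log\frac{2-\tau}{2-t},$$
while $v^c_D(z,w)-\log(t/\tau)\to2\log c$ as $\tau\to0.$ So the estimate fails
for $h_D$ if $c<1,$ and for $2k_D$ if $c\le1.$
\end{example}

As in \cite{FR} and \cite{NA}, we shall push $z$ and $w$ inward along the
normals and then join the two new points. Comparison with inscribed balls is
not a new idea either. It underlies the Kulkarni--Pinkall metric \cite{KP}, and
inner tangent balls of a fixed radius are used in the $\mathcal C^{1,1}$-smooth
case in \cite[Section 4]{NT1} and \cite[Section 4]{NT2}.

At a Dini-smooth point there may be no inner tangent ball. Our observation is
that balls which slightly miss the boundary do just as well, provided that
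their size is adapted to the depth $t$ at which they are used. Set
$$\eps(t)=\om(\sqrt t)+2\sqrt t,\qquad
f_{p,t}(x)=(x-p)\cdot n_p-\frac{\eps(t)}2\left(t+\frac{|x-p|^2}t\right).$$
The balls in question are the sets $\{f_{p,t}>0\}.$ The function $\eps$ is
increasing, and $\int_0^1\eps(t)\,dt/t=2\int_0^1\om(t)\,dt/t+4$ is finite.
Therefore
$$\eta(t):=2\eps(t)+2\int_0^t\frac{\eps(u)}u\,du\to0\quad\mbox{as }t\to0.$$

\begin{proposition}\label{ball} Let $p\in\partial D$ and $t>0$ satisfy
$B(p,\sqrt t)\subset V$ and $\eps(t)\le1/2.$

\noindent(a) If $f=f_{p,t}$ is positive at $x$ and $y,$ then $x,y\in D$ and
$$\rho_D(x,y)\le2\log\left(1+\frac{|x-y|}{\sqrt{f(x)f(y)}}\right).$$

\noindent(b) If $0<\tau<t,$ then
$$\rho_D(p+\tau n_p,p+tn_p)\le\log\frac t\tau+\eta(t)\frac{t-\tau}t.$$
\end{proposition}

We prove Proposition \ref{ball} in Section 2 and deduce Theorem \ref{main} from
it in Section 3.

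\section{Proof of Proposition \ref{ball}}

We need two classical formulas. First, the Poincar\'e metric
$2r|X|/P(x)$ of a ball $B=B(m,r),$ where $P(x)=r^2-|x-m|^2,$ has the distance
function (cf. \cite[Section 2]{Vuo})
\begin{equation}\label{poi}
2\sinh^{-1}\frac{r|x-y|}{\sqrt{P(x)P(y)}}.
\end{equation}
Second, in the complex case (cf. \cite[Chapter 3]{JP}),
$$\kappa_B(x;X)^2=\frac{|X|^2}{P(x)}+\frac{|\langle x-m,X\rangle|^2}{P(x)^2}
\le\frac{r^2|X|^2}{P(x)^2},$$
where $\langle\cdot,\cdot\rangle$ is the Hermitian product.

Denote by $\mu_D(x;X)$ the metric which defines $\rho_D,$ that is,
$2\kappa_D(x;X)$ or $|X|/d_D(x).$ If $B\subset D,$ then $\kappa_D\le\kappa_B$
and $d_D\ge d_B\ge P/(2r)$ on $B.$ Hence, in both cases,
\begin{equation}\label{met}
\mu_D(x;X)\le\frac{2r|X|}{P(x)},\quad x\in B\subset D.
\end{equation}

\noindent(a) Put $R=t/\eps(t),$ $m=p+Rn_p$ and $r=\sqrt{R^2-t^2}<R.$ Completing
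the square gives $f=P/(2R),$ so $\{f>0\}$ is the ball $B=B(m,r).$

Let us check that $B\subset D.$ If $x\in B,$ then $|x-p|<2R\le\sqrt t$ and, by
the AM--GM inequality,
$$(x-p)\cdot n_p>\eps(t)|x-p|\ge\om(\sqrt t)|x-p|.$$
Consequently, $(x-p)\cdot n_b>0$ for every $b\in[p,x]\cap\partial D.$ Thus the
function $u\mapsto g(p+u(x-p))$ vanishes at $0$ and has positive derivative at
each of its zeros in $[0,1].$ It is therefore positive on $(0,1],$ and $x\in D.$

Now \eqref{poi}, \eqref{met} and $r<R$ yield
$$\rho_D(x,y)\le2\sinh^{-1}\frac{|x-y|}{2\sqrt{f(x)f(y)}},\quad x,y\in B.$$
This proves (a), because
$\exp\sinh^{-1}(u/2)=u/2+\sqrt{1+u^2/4}\le1+u$ for $u\ge0.$
\smallskip

\noindent(b) For $0<u\le t,$ the above applies to the ball $\{f_{p,u}>0\}.$
Since $f_{p,u}(p+un_p)=u(1-\eps(u))$ and $\eps(u)\le1/2,$ we get $p+un_p\in D$
and, by \eqref{met},
$$\mu_D(p+un_p;n_p)\le\frac1{u(1-\eps(u))}\le\frac1u+\frac{2\eps(u)}u.$$
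Integrate this over $[\tau,t].$ The first term gives $\log(t/\tau),$ and the
second one gives
$$\frac2t\int_\tau^t\left(\eps(u)+(t-u)\frac{\eps(u)}u\right)du
\le\eta(t)\frac{t-\tau}t.\eqno\Box$$

\section{Proof of Theorem \ref{main}}

Fix $\delta>0$ with $1+\delta+\sqrt\delta<c.$ The symbols $o$ and $O$ below
refer to $z,w\to a,$ where $z,w\in D$ and $z\neq w.$ Write
$$l=|z-w|,\quad\alpha=d_D(z),\quad\beta=d_D(w),$$
and choose points $p,q\in\partial D$ nearest to $z,w,$ respectively. Then
$p,q\to a,$ $z=p+\alpha n_p$ and $w=q+\beta n_q.$ Push both points inward by
$\delta l$:
$$s=\alpha+\delta l,\quad t=\beta+\delta l,\quad\z=p+sn_p,\quad\w=q+tn_q.$$
As $s,t\to0,$ Proposition \ref{ball} applies to the pairs $(p,s)$ and $(q,t).$
Since $|s-t|=|\alpha-\beta|\le l\le\min\{s,t\}/\delta,$ the quantities $s/t,$
$t/s$ and $\lambda:=l/\sqrt{st}$ are bounded. Hence Proposition \ref{ball} (b)
gives
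\begin{equation}\label{up}
\rho_D(z,\z)+\rho_D(w,\w)\le\log\frac{st}{\alpha\beta}+o(\lambda).
\end{equation}

Next, we join $\z$ to $\w$ inside the single ball $\{f_{p,s}>0\}.$ We have
$$|\z-\w|\le l+\delta l|n_p-n_q|=l+o(l),$$
so $|\w-p|$ and $|q-p|$ are $O(t).$ By the mean value theorem,
$(q-p)\cdot\nabla g$ vanishes at some point of $[p,q].$ Since $\nabla g$ is
continuous, this shows that $(q-p)\cdot n_p=o(t).$ Thus
$$f_{p,s}(\z)=s+o(s),\qquad
f_{p,s}(\w)=(q-p)\cdot n_p+t\,n_q\cdot n_p+o(t)=t+o(t),$$
and Proposition \ref{ball} (a) gives
\begin{equation}\label{across}
\rho_D(\z,\w)\le2\log(1+\lambda+o(\lambda)).
\end{equation}

Add \eqref{up} and \eqref{across}. As $\lambda$ is bounded, the triangle
inequality leads to
$$e^{\rho_D(z,w)/2}\le\sqrt{\frac{st}{\alpha\beta}}\,(1+\lambda+o(\lambda))
=\frac{\sqrt{st}+l+o(l)}{\sqrt{\alpha\beta}}.$$
Finally, $\alpha+\beta=2\min\{\alpha,\beta\}+|\alpha-\beta|
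\le2\sqrt{\alpha\beta}+l,$ whence
$$st=\alpha\beta+\delta l(\alpha+\beta)+\delta^2l^2
\le(\sqrt{\alpha\beta}+\delta l)^2+\delta l^2.$$
So $\sqrt{st}\le\sqrt{\alpha\beta}+(\delta+\sqrt\delta)l,$ and for $z,w$ close
enough to $a,$
$$e^{\rho_D(z,w)/2}\le1+\frac{(1+\delta+\sqrt\delta+o(1))l}{\sqrt{\alpha\beta}}
\le1+\frac{c|z-w|}{\sqrt{d_D(z)d_D(w)}}.\eqno\Box$$

\end{document}
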